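\documentclass[10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bM}{\boldsymbol{M}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Triangular matrices and linear presentations]{Triangular matrices and\\ linear presentations of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems on which Boralevi, Faenzi and Lella base their construction of linear spaces of matrices of constant rank. A change of basis makes a presentation matrix block triangular, and both theorems can be read from its blocks.
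\end{abstract}

\maketitle

\section*{Introduction}

A matrix of linear forms in $n+1$ variables has constant rank if its rank is the same at all points of $\PP^n$. This amounts to asking that its cokernel be a vector bundle, and since \cite{Syl,EH} bundles have been one of the main tools in the study of such matrices. Instanton bundles, for example, were used in \cite{BFM} to produce skew-symmetric matrices of constant corank $2$ in four variables.

A general construction was found by Boralevi, Faenzi and Lella \cite{BFL}, and later recast in terms of complexes of bundles by Marchesi and Mir\'o-Roig \cite{MM}. It starts from a surjection $\mu\colon\bE\to\bG$ of graded modules whose resolutions begin with linear maps. The two main theorems of \cite{BFL} describe the generators and relations of $\bF=\ker\mu$, and give conditions under which the linear relations form a matrix of constant rank. In this note we prove both, in their full generality, by one elementary computation.

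The idea is to choose bases in which the maps induced by $\mu$ are coordinate projections. If $g_1,g_2$ are the first two maps in the resolution of $\bG$, the presentation matrix of $\bE$ then becomes
\[
\begin{pmatrix}A&B\\0&g_1\end{pmatrix},
\qquad\text{and that of $\bF$ can be taken to be}\qquad
\bigl(\,A\mid Bg_2\,\bigr).
\]
Here $A$ is linear and $Bg_2$ is quadratic. The remaining hypotheses of the two theorems say precisely that the quadratic columns are redundant, either for the module or for its sheaf. This is carried out in \S\ref{main}, with no use of the snake lemma, of $\Tor$, or of any result of \cite{BFL}.

The rest of the note is not needed for the proof. In \S\ref{closer} we observe that the same formulas give the converse statements, and we work out an example. In \S\ref{comparison} we compare the argument with the earlier ones and indicate where its ingredients come from.

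\section{Main results}\label{main}

\subsection{Notation and preliminaries}

Let $R=\kk[x_0,\dots,x_n]$, where $\kk$ is algebraically closed, of any characteristic. Modules are finitely generated and graded, morphisms have degree $0$, and $\beta_{i,j}$ denotes graded Betti numbers. A module $\bM$ is \emph{$m$-linearly presented up to order $j$} if the $i$-th term of its minimal free resolution is a sum of copies of $R(-m-i)$ for $0\le i\le j$. For $j=1$ we say that $\bM$ is \emph{linearly presented}.

Suppose that $\bM=R(-m)^a/N$ with $N_m=0$. Then $\beta_{0,m}(\bM)=a$, and the columns of a minimal presentation matrix of $\bM$ are minimal generators of $N$. Those of degree $m+1$ form the \emph{linear part} of the presentation. They are a $\kk$-basis of $N_{m+1}$, and any basis can be used. The \emph{corank} of a matrix at a point of $\PP^n$ is the number of its rows minus its rank at that point.

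A surjection $R(-d)^{\alpha}\to R(-d)^{\gamma}$ is a scalar matrix of rank $\gamma$. So, after a change of basis in the source, it is the projection onto the last $\gamma$ coordinates.

\subsection{Main Theorems}

Let $\bE$ and $\bG$ be $m$-linearly presented up to order $1$ and $2$ respectively, with minimal free resolutions
\[
\cdots\to E^2\xrightarrow{e_2}E^1\xrightarrow{e_1}E^0\xrightarrow{e_0}\bE\to0,
\qquad
\cdots\to G^2\xrightarrow{g_2}G^1\xrightarrow{g_1}G^0\xrightarrow{g_0}\bG\to0.
\]
Let $\mu\colon\bE\to\bG$ be surjective, and fix any lifting $\mu^i\colon E^i\to G^i$, so that $\mu e_0=g_0\mu^0$ and $\mu^{i-1}e_i=g_i\mu^i$. Write $\nu^2\colon\ker e_1\to\ker g_1$ for the restriction of $\mu^1$, and put
\[
\bF=\ker\mu,\qquad
a=\beta_{0,m}(\bE)-\beta_{0,m}(\bG),\qquad
b=\beta_{1,m+1}(\bE)-\beta_{1,m+1}(\bG).
\]

\begin{thm}[{\cite[Theorem 1.1]{BFL}}]\label{thmA}
The module $\bF$ is generated in degrees $m$ and $m+1$. Moreover:
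\begin{enumerate}[label={\roman*})]
\item if $\mu^1$ is surjective, then $\bF$ is generated in degree $m$, its relations are generated by linear and quadratic ones, and $\beta_{0,m}(\bF)=a$;
\item if $\mu^1$ and $\mu^2$ are surjective, then $\bF$ is linearly presented and $\beta_{1,m+1}(\bF)=b$.
\end{enumerate}
\end{thm}

\begin{proof}
In degree $m$ the maps $e_0$ and $g_0$ are bijective, so $\mu^0$ is surjective in that degree, hence surjective. Write $E^0=P\oplus G^0$, with $P=R(-m)^a$ and $\mu^0(p,w)=w$. Since $\mu e_0(p,w)=g_0w$ and $\ker g_0=\im g_1$, we have
\begin{equation}\label{gens}
\bF=\{\,e_0(p,g_1v)\mid p\in P,\ v\in G^1\,\}.
\end{equation}
Thus $\bF$ is a quotient of $P\oplus G^1$, which is generated in degrees $m$ and $m+1$.

\smallskip
i) Write $E^1=Q\oplus G^1$, with $Q=R(-m-1)^b$ and $\mu^1(q,v)=v$. The equality $\mu^0e_1=g_1\mu^1$ now reads
\begin{equation}\label{block}
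e_1(q,v)=(Aq+Bv,\ g_1v),
\end{equation}
where $A\colon Q\to P$ and $B\colon G^1\to P$ are matrices of linear forms. As $e_0$ kills $e_1(0,v)$, we have $e_0(p,g_1v)=e_0(p-Bv,0)$. So by \eqref{gens} the map $p\mapsto e_0(p,0)$ sends $P$ onto $\bF$. Its kernel $N$ consists of the $p$ with $(p,0)\in\im e_1$, and \eqref{block} gives
\begin{equation}\label{pres}
\bF\simeq P/N,\qquad N=\im A+B(\ker g_1)=\im\bigl(\,A\mid Bg_2\,\bigr).
\end{equation}
The entries of $A$ are linear and those of $Bg_2$ are quadratic, which proves i).

In particular the columns of $A$ span $N_{m+1}$. They are independent over $\kk$ because, completed by zeros, they are columns of the minimal presentation $e_1$. Hence $A$ is the linear part of the presentation of $\bF$, and $\beta_{1,m+1}(\bF)=b$.

\smallskip
ii) Let $v\in\ker g_1$. By \eqref{block}, $v$ lies in $\im\nu^2$ if and only if $Aq+Bv=0$ for some $q$, that is, if and only if $Bv\in\im A$. So, as soon as $\mu^1$ is surjective, $B$ induces an isomorphism
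\begin{equation}\label{defect}
\coker\nu^2\simeq N/\im A.
\end{equation}
If $\mu^2$ is surjective too, then so is $\nu^2$, because $\nu^2e_2=g_2\mu^2$. Then $N=\im A$, and $A$ presents $\bF$.
\end{proof}

\begin{thm}[{\cite[Theorem 1.3]{BFL}}]\label{thmB}
Assume that $\mu^1$ is surjective and that:
\begin{enumerate}[label={\roman*})]
\item $E=\tilde\bE$ and $G=\tilde\bG$ are vector bundles on $\PP^n$, of ranks $r$ and $s$;
\item $\coker\nu^2$ is Artinian.
\end{enumerate}
Then the linear part of the presentation of $\bF$ is an $a\times b$ matrix of constant corank $r-s$, and $F=\tilde\bF$ is isomorphic to the kernel of $\tilde\mu\colon E\to G$.
\end{thm}

\begin{proof}
We have seen that the linear part is the $a\times b$ matrix $A$. Sheafification is exact, so $\tilde\mu$ is surjective with kernel $F$, and $F$ is a vector bundle of rank $r-s$. By \eqref{defect} the modules $N$ and $\im A$ define the same subsheaf of $\tilde P$. Hence \eqref{pres} yields an exact sequence
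\[
\OO_{\PP^n}(-m-1)^b\xrightarrow{\ A\ }\OO_{\PP^n}(-m)^a\longrightarrow F\longrightarrow0.
\]
Passing to fibres is right exact, so $A$ has corank $r-s$ at every point.
\end{proof}

\section{A closer look at the blocks $A$ and $B$}\label{closer}

Since \eqref{defect} is an isomorphism, the hypotheses on $\mu^2$ and $\nu^2$ cannot be weakened.

\begin{prop}
Assume that $\mu^1$ is surjective.
\begin{enumerate}[label={\roman*})]
\item One has $\beta_{1,m+2}(\bF)=\dim_{\kk}(\coker\mu^2)_{m+2}$. So $\bF$ is linearly presented if and only if $\mu^2$ is surjective.
\item If $E$ and $G$ are vector bundles of ranks $r$ and $s$, then $A$ has constant corank $r-s$ if and only if $\coker\nu^2$ is Artinian.
\end{enumerate}
\end{prop}

\begin{proof}
i) As $N_{m+1}$ generates $\im A$, the number of minimal quadratic relations is the dimension of $(N/\im A)_{m+2}\simeq(\coker\nu^2)_{m+2}$. In degree $m+2$, minimality shows that $g_2$ identifies $G^2$ with $\ker g_1$, and it carries $\im\mu^2$ onto $\im\nu^2$. This gives the formula. The second claim follows because $G^2$ is generated in degree $m+2$.

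ii) Let $C$ be the sheaf associated with $\coker\nu^2$. By \eqref{pres} and \eqref{defect} there is an exact sequence of sheaves $0\to C\to\coker\tilde A\to F\to0$, which splits locally since $F$ is locally free. So the corank of $A$ at a point is $r-s$ plus the dimension of the fibre of $C$. It equals $r-s$ everywhere exactly when $C=0$.
\end{proof}

\begin{ex}
We revisit an example from \cite[\S3.1]{BFL}. Let $R=\kk[x,y,z]$, $\bE=(x,y,z)^2$ and $\bG=\kk(-2)$. Given $t\in\kk$, let $\mu$ send a quadric to its coefficient of $xy$ plus $t$ times its coefficient of $z^2$. The eight linear relations among the generators $x^2,\ y^2,\ xz,\ yz,\ z^2-txy,\ xy$ of $\bE$ can be written as
\[
e_1=\begin{pmatrix}A&B\\0&g_1\end{pmatrix}=
\left(\begin{array}{ccccc|ccc}
z&0&0&-ty&0&-y&0&0\\
0&z&0&0&-tx&0&-x&0\\
-x&0&y&z&0&0&0&-y\\
0&-y&-x&0&z&0&0&0\\
0&0&0&-x&-y&0&0&0\\ \hline
0&0&0&0&0&x&y&z
\end{array}\right).
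\]
The columns of $g_2$ are the Koszul relations $(-y,x,0)$, $(-z,0,x)$ and $(0,-z,y)$. Let $A_i$ and $c_i$ denote the columns of $A$ and $Bg_2$. Then $c_1=(y^2,-x^2,0,0,0)$, and
\[
tc_1=zA_3-yA_4+xA_5,\qquad c_2=yA_1,\qquad c_3=xA_2-yA_3.
\]
If $t\ne0$, then $N=\im A$, and $A$ is a $5\times5$ matrix of constant rank $4$ by \eqref{defect} and Theorem \ref{thmB}. If $t=0$, the first two rows of $A$ are divisible by $z$. The quadratic relation $c_1$ is then needed, and the rank of $A$ drops along the line $z=0$.
\end{ex}

\section{Comparison with other strategies}\label{comparison}

The proof in \cite{BFL} works with the syzygy modules of $\bE$ and $\bG$. A first application of the snake lemma relates $\bF$ to the map $\nu^1\colon\im e_1\to\im g_1$, a second one relates $\ker\nu^1$ to $\nu^2$, and the two are assembled in a third diagram to obtain Theorem \ref{thmB}. The splitting off of $\ker\mu^0$ and $\ker\mu^1$, the matrix $A$, and an exact sequence equivalent to \eqref{defect} are all found there. The simplification comes from keeping the other block, $B$. With it the relations of $\bF$ can be written down, so that the map $\nu^1$ and the three diagrams are replaced by the single formula \eqref{block}.

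Theorem \ref{thmA} alone also follows quickly from the long exact sequence of $\Tor^R(-,\kk)$ attached to $0\to\bF\to\bE\to\bG\to0$. That route computes Betti numbers but does not give the rank of $A$ at a point, so Theorem \ref{thmB} still requires a separate argument. In \cite[Theorem 3.1]{MM} a matrix of constant rank is extracted from a morphism of exact complexes of vector bundles, by means of a $3\times3$ diagram of syzygy bundles. That statement concerns sheaves, and does not describe the graded presentation of $\bF$.

The devices we use are classical. The triangular shape \eqref{block} is the one familiar from the horseshoe lemma \cite[Lemma 2.2.8]{Wei}. In homological terms $B$ represents a connecting homomorphism, and \eqref{pres} is what remains of the beginning of the mapping cone \cite[\S1.5]{Wei} of $\mu^\bullet$ once the identity blocks are cancelled. Kernels of morphisms of finitely presented modules, and the related block triangular forms, are treated in a much wider setting by Cluzeau and Quadrat \cite{CQ}. Our contribution is only to show that, in the linear case, this normal form proves both theorems directly.

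\end{document}
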